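\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{lem}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rems}[theo]{Remarks}
\numberwithin{equation}{section}
\newcommand{\cA}{\mathcal A}
\newcommand{\cI}{\mathcal I}
\newcommand{\cN}{\mathcal N}

\begin{document}
\title{\bf Stability of marine ice sheets in the shallow-shelf model}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study steady marine ice sheets in the flowline shallow-shelf model, a nonlocal free boundary problem, keeping membrane stresses throughout. For a narrow grounding zone we show that (i) each simple root of Schoof's flux balance gives exactly one steady state, (ii) this state is nonlinearly stable if outflow grows faster than total accumulation as the grounding line advances, and (iii) it is nonlinearly unstable in the opposite case. In particular, Weertman's marine ice sheet instability holds in this limit. For a flat bed and uniform accumulation we prove instability with no small parameter. Earlier stability theorems concerned reduced parabolic models. The main tool is a comparison principle for the full linearized equations.
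\end{abstract}

\tableofcontents

\section{Introduction}

Consider a symmetric ice sheet of thickness $h$ and velocity $u$, resting for $0<x<\ell(t)$ on a bed at depth $b(x)$ below sea level. In scaled variables, the flowline shallow-shelf equations are
\begin{equation}\label{sys}
h_t+(hu)_x=a,\qquad T_x-|u|^{m-1}u-h(h-b)_x=0,\qquad T=h|u_x|^{1/n-1}u_x,
\end{equation}
with boundary conditions at the ice divide and at the grounding line
\begin{equation}\label{BC}
u=0\ \text{ at }x=0,\qquad h=H:=b/r,\quad T=\tfrac\delta2h^2\ \text{ at }x=\ell(t).
\end{equation}
Here $a(x)$ is the accumulation rate, $T$ is the membrane stress, and $r=1-\delta\in(0,1)$ is the ratio of the densities of ice and water. This is the standard model of an unbuttressed marine ice sheet \cite{S1,S2,P}.

A basic question is whether a steady solution survives a small displacement of its grounding line. Weertman \cite{W} argued that it does not if the bed is flat or retrograde, $b_x\le0$. This \emph{marine ice sheet instability} hypothesis underlies much of the discussion of the future of West Antarctica. By matched asymptotics, Schoof \cite{S1,S2} (see also \cite{CW}) expressed the outflow as a function $Q$ of the position of the grounding line, leading to the criterion $Q'>a$ for stability. He established its linear version in \cite{S4} for a reduced model, in which $T_x$ is dropped and the flux law is imposed as a boundary condition. In a different scaling, Sergienko and Wingham \cite{SW} found corrections involving bed curvature and the gradient of accumulation, again for a reduced model. For \eqref{sys}--\eqref{BC} itself, the evidence known to us consists of simulations \cite{S2,P} and numerical eigenvalue computations \cite{MDW}.

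The reduction is singular. The reduced model is a scalar parabolic equation with a Sturm--Liouville linearization. The full model couples a transport equation to an elliptic one, and its linearization is nonlocal and not self-adjoint. It also contains the fast dynamics of the grounding zone, which a flux law assumes to be in equilibrium. Thus the sign of $Q'-a$ does not by itself exclude growing oscillations.

In this paper we prove the criterion for the full model, at the nonlinear level. The main observation is that the nonlocal part of the linearized operator has a nonnegative kernel. This holds exactly on flat and retrograde beds, under sign conditions that we verify, and up to an explicit small error on prograde beds.

\subsection{Equations and assumptions}

Put $M:=m+n+3$ and $q(x):=\int_0^xa$. We always assume:
\medskip

(H0) The functions $a,b$ are smooth and even, $a>0$, $n\ge1$, $0<m\le1$, and $(1-mn)M<2n$.
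\medskip

The last inequality holds if $mn\ge1$ or $n\ge3$. So (H0) includes Glen's exponent $n=3$ with every sliding exponent $0<m\le1$, and also the Newtonian case $m=n=1$.

A \emph{steady state} is a time-independent solution with $h,u,T\in C^1[0,\ell]$, $b(\ell)>0$, and $h>\max(H,0)$ on $[0,\ell)$. It satisfies $hu=q$. We write $w:=u_x$. Our general criterion uses the following conditions on $[0,\ell]$, which we shall verify in the applications.
\medskip

(H1) $0<T<h^2$, and $h_x<H_x$ at $x=\ell$.
\smallskip

(H2) $h_x\le0$ and $T_x\le mn\,u^m$.
\smallskip

(H3) $mu^m+hb_x\ge0$ and $(h-T/h)w+ub_x\ge0$.

\begin{defi}
Let $(\bar h,\bar\ell)$ be a steady state satisfying (H1), continued slightly past $\bar\ell$ by the steady equations. For a solution put
$$
\mathrm{dist}(t):=\|h-\bar h\|_{C^1[0,\ell(t)]}+|\ell(t)-\bar\ell|.
$$
Initial data are $C^1$ and satisfy $h=H$ at $\ell(0)$. The steady state is \emph{stable} if, for some $C,\nu>0$, all data with $\mathrm{dist}(0)$ small give a unique global solution with $\mathrm{dist}(t)\le Ce^{-\nu t}\mathrm{dist}(0)$. It is \emph{unstable} if there are $\epsilon_0>0$ and solutions with arbitrarily small $\mathrm{dist}(0)$ for which $|\ell(t)-\bar\ell|\ge\epsilon_0$ at some later time.
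\end{defi}

\subsection{The linearized problem}

Set $P:=h^2/2-T$ and $W(h,P):=((h^2/2-P)/h)^n$. Where $T>0$ and $u\ge0$, the equations become
\begin{equation}\label{first}
h_t+uh_x=a-hW,\qquad u_x=W,\qquad P_x=hb_x-u^m,
\end{equation}
with $P=rH^2/2$ at $\ell$. Along a steady state define
$$
\mu:=\frac T{nw},\quad g:=h-\frac Th,\quad c:=w+\frac{hg}\mu,\quad \beta:=mu^{m-1},\quad \rho:=1-\frac a{hw}=-\frac{uh_x}{hw}.
$$
Then $W_h=g/\mu$ and $W_P=-1/\mu$. Under (H1)--(H2) we have $c>0$ and $0\le\rho<1$.

Let $\eta,v,p$ be perturbations of $h,u,P$. The grounding line moves by $\xi=\eta(\ell)/(H_x-h_x)(\ell)$. Since $P_x-rHH_x=-u^m$ at $\ell$, the stress condition gives $p(\ell)=u(\ell)^m\xi$. The linearized equation is therefore
\begin{equation}\label{L}
\eta_t=L\eta:=-u\eta_x-c\eta+R[\eta],\qquad R[\eta]:=\frac h\mu p-h_xv,
\end{equation}
where
\begin{equation}\label{ell}
p_x=-\beta v+b_x\eta,\qquad v_x=\frac{g\eta-p}\mu,\qquad v(0)=0,\qquad p(\ell)=\kappa\eta(\ell),
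\end{equation}
and $\kappa:=u^m/(H_x-h_x)|_{x=\ell}>0$.

Let $(\eta_0,p_0)$ be the bounded solution of the linearized steady equations
\begin{equation}\label{eta0}
u\eta_0'+(c+\rho w)\eta_0=\frac h\mu p_0,\qquad p_0'=\Big(\frac{mu^m}h+b_x\Big)\eta_0,\qquad p_0(0)=1.
\end{equation}
Both components are positive (Lemma \ref{pos}). We define
$$
\varpi:=p_0/\eta_0,\qquad \Delta:=\kappa-\varpi(\ell).
$$
Thus $\Delta$ measures the failure of $\eta_0$ to satisfy the condition at the grounding line.

\subsection{Main results}

\subsubsection{Arbitrary parameters}

Our first result involves no asymptotic limit.

\begin{theo}\label{general}
Assume (H0)--(H3), and let $J\ge0$ be the integral \eqref{J}. The steady state is stable if $\Delta<-J$. If $\Delta>0$ and $\varpi(\ell)>J$, then it is unstable and $L$ has a positive eigenvalue. If $b_x\le0$ on $[0,\ell]$, then $J=0$.
\end{theo}

\begin{cor}\label{flat}
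(i) Under (H0)--(H3), a steady state with $a_x\ge0$ and $b_{xx}\le0$ on $[0,\ell]$ is unstable.

(ii) Under (H0) alone, if $a$ and $b$ are constant, then every steady state is unstable.
\end{cor}

\subsubsection{The narrow grounding zone limit}

In our units the grounding zone has width of order one. We let the divide recede from it by taking
\begin{equation}\label{slow}
a(x)=\sigma\hat a(\sigma x),\qquad b(x)=\hat b(\sigma x),\qquad \hat q(X):=\int_0^X\hat a,\qquad \sigma\to0,
\end{equation}
with $\hat a,\hat b$ fixed. In the variables $X=\sigma x$ and $\sigma^{1/(m+2)}h$, the membrane term acquires the small coefficient $\sigma^{M/(n(m+2))}$. This is the limit in which the flux law is derived in \cite{S1}.

Let $Y$ be the solution of the boundary-layer equation
\begin{equation}\label{Y}
Y_\tau=e^{M\tau}Y^{-n}-1+2Y
\end{equation}
for which $Y^ne^{-M\tau}$ stays between positive constants as $\tau\to-\infty$. Let $\Lambda_\delta$ be the value of $e^{M\tau}$ at the point where $Y=\delta/2$. These are well defined by Lemma \ref{flux}. The flux law is
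$$
Q(X):=\big(\Lambda_\delta\,(\hat b(X)/r)^M\big)^{1/(m+1)}.
$$

\begin{theo}\label{main}
Assume (H0) and \eqref{slow}, and let $\cI\subset(0,\infty)$ be a compact interval on which $\hat b>0$. The following hold for sufficiently small $\sigma$.

(a) Steady states with $\sigma\ell\in\cI$ satisfy $\hat q(\sigma\ell)-Q(\sigma\ell)=o(1)$, uniformly as $\sigma\to0$. Each of them with $b_x(\ell)\le0$ is unstable.

(b) Let $X_*$ be a simple zero of $\hat q-Q$ in the interior of $\cI$. There is a neighborhood $U$ of $X_*$, independent of $\sigma$, such that exactly one steady state has $\sigma\ell\in U$. It satisfies $\sigma\ell\to X_*$, and it is
$$
\text{stable if }\ Q'(X_*)>\hat a(X_*),\qquad\text{unstable if }\ Q'(X_*)<\hat a(X_*).
$$
\end{theo}

\begin{rems}
1. The density contrast $\delta$ need not be small. Schoof's explicit formula replaces $\Lambda_\delta$ by $(\delta/2)^n$. We show in Lemma \ref{flux} that the ratio of these two numbers lies between $1$ and $1+\delta(m+3-n)/(2n)$. For $n=3$, $m=1/3$, $\delta=0.1$, they differ by less than $0.6\%$.

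2. The boundary-layer orbit has been studied in \cite{S1,S3,GPA}. We claim no novelty for its existence and uniqueness, and include the short proof for completeness.
\end{rems}

\subsection{Discussion and open problems}

Comparison with a positive stationary solution is the usual Perron--Frobenius device, and here it takes the place of the Sturm--Liouville theory in \cite{S4}. The new point is Lemma \ref{kernel}, which makes it available for the full model. Our instability argument is a form of the stability index \cite{GZ}. Evaluating such an index through the translation mode of a layer far from a boundary is a technique from the theory of viscous boundary layers \cite{SZ,Z}. We use the scaling mode as well.

Several questions remain. For steep prograde beds, as in the scaling of \cite{SW}, the integral $J$ need not be negligible, and Theorem \ref{general} leaves a gap. It would be interesting to know whether oscillatory instability occurs there. We do not treat buttressing or height-dependent accumulation, both of which can change the criterion \cite{Pe,Se}, nor perturbations in a second horizontal direction.

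\section{The comparison principle}\label{sec:comp}

We assume (H0)--(H3) in Sections \ref{sec:comp} and \ref{sec:nonlin}. Note that $u\asymp x$, so $\beta$ is integrable.

\subsection{Positivity}

\begin{lem}\label{pos}
Problem \eqref{eta0} has a unique bounded solution. It is continuous and positive on $[0,\ell]$, and it depends continuously on $c+\rho w$, $h/\mu$ and $mu^m/h+b_x$ in the uniform norm. With $v_0:=-u\eta_0/h$, the triple $(\eta_0,p_0,v_0)$ satisfies the first three relations in \eqref{ell}, and
$$
u\eta_0'+c\eta_0=R_0:=\frac h\mu p_0-h_xv_0 .
$$
\end{lem}

\begin{proof}
The unique bounded solution of $u\eta'+(c+\rho w)\eta=f$ is
$$
\eta(x)=\int_0^x\exp\Big(-\int_s^x\frac{c+\rho w}u\Big)\frac{f(s)}{u(s)}\,ds .
$$
This is a bounded positive operator on $C[0,\ell]$, and $\eta(x)$ depends only on $f|_{[0,x]}$. Hence $p_0$ solves a Volterra equation, whose kernel is nonnegative by (H3). Its Neumann series gives the first assertions. The others follow by substitution, using $(u/h)_x=(1+\rho)w/h$.
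\end{proof}

Define $z,\chi\ge0$ on $[0,\ell]$ by
\begin{equation}\label{ric}
z_x=\frac1\mu-\beta z^2,\quad z(0)=0,\qquad\qquad \chi_x=\frac{\chi^2}\mu-\beta,\quad\chi(\ell)=0,
\end{equation}
and put $\phi:=\exp\int_0^x\beta z$ and $\psi:=\exp(-\int_0^x\chi/\mu)$. Then $(p,v)=(\phi,-z\phi)$ and $(p,v)=(\chi\psi,\psi)$ solve \eqref{ell} with $\eta=0$, with the left and the right boundary condition respectively. In particular, \eqref{ell} is uniquely solvable. A source $\eta$ concentrated at a point produces the jumps $[p]=b_x$ and $[v]=k:=g/\mu$. Matching these jumps gives
\begin{equation}\label{green}
R[\eta](x)=R_b(x)\Big(\kappa\eta(\ell)+\phi(\ell)\int_x^\ell\frac{A\eta}\phi\Big)+\Big(\frac{h\chi}\mu-h_x\Big)(x)\,\psi(x)\int_0^x\frac{B\eta}\psi ,
\end{equation}
where
\begin{equation}\label{AB}
R_b:=\Big(\frac h\mu+h_xz\Big)\frac{\phi}{\phi(\ell)},\qquad A:=\frac{k\chi-b_x}{1+\chi z},\qquad B:=\frac{k+b_xz}{1+\chi z}.
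\end{equation}

\begin{lem}\label{kernel}
On $[0,\ell]$ we have $z\le nu/T$, $R_b>0$, $B\ge0$ and $h\chi/\mu-h_x\ge0$. Moreover, $A\ge0$ wherever $b_x\le0$.
\end{lem}

\begin{proof}
Let $Z:=nu/T=u/(\mu w)$. Since $Z_x=1/\mu-nuT_x/T^2$, we obtain from (H2)
$$
(Z-z)_x+\beta(Z+z)(Z-z)=\frac{nu}{T^2}\,(mn\,u^m-T_x)\ge0 .
$$
As $Z(0)=z(0)$, it follows that $z\le Z$. Hence $-h_xz\le\rho h/\mu<h/\mu$, which gives $R_b>0$. Where $b_x<0$, we have $\mu(k+b_xz)\ge g+ub_x/w\ge0$ by (H3). The remaining statements are immediate.
\end{proof}

Thus only $A$ can contribute a negative part to \eqref{green}. With $A_-:=\max(-A,0)$, set
\begin{equation}\label{J}
J:=2\int_0^\ell A_-(s)\,\frac{\phi(\ell)\,\eta_0(s)}{\phi(s)\,\eta_0(\ell)}\,ds .
\end{equation}
By Lemma \ref{kernel}, $J=0$ if $b_x\le0$. Since $p_0(\ell)=\varpi(\ell)\eta_0(\ell)$, Lemma \ref{pos} gives
\begin{equation}\label{key}
R[\eta_0]=R_0+\Delta\,\eta_0(\ell)R_b,\qquad\text{that is,}\qquad L\eta_0=\Delta\,\eta_0(\ell)R_b .
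\end{equation}

\subsection{The spectrum}

The operator $\cA:=-u\partial_x-c$ generates on $C[0,\ell]$ the positive semigroup given by integration along backward characteristics. Its norm is at most $e^{-c_0t}$, where $c_0:=\min c>0$. The operator $R$ is compact on $C[0,\ell]$, because $p,v\in C^1$.

We use the following fact about compact perturbations \cite[Sections IV.2 and V.3]{EN}. For each $\omega>-c_0$, the spectrum of $L=\cA+R$ in $\{\Re\lambda\ge\omega\}$ consists of finitely many eigenvalues of finite multiplicity, and $e^{tL}=O(e^{\omega t})$ on the complementary spectral subspace.

Let $L_0$ denote $L$ with $\kappa$ replaced by $0$. Then $L\eta=L_0\eta+\kappa\eta(\ell)R_b$.

\begin{prop}\label{spec}
If $\Delta<-J$, then $L$ has no spectrum in $\{\Re\lambda\ge0\}$. If $\varpi(\ell)>J$, the same holds for $L_0$. If $\varpi(\ell)>J$ and $\Delta>0$, then $L$ has a positive eigenvalue.
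\end{prop}

\begin{proof}
Suppose that $\Delta<-J$ and $L\eta=\lambda\eta$, with $\Re\lambda\ge0$ and $\max|\eta|/\eta_0=1$. Write $|A|=A+2A_-$ in \eqref{green}. Lemma \ref{kernel} and \eqref{key} give, on all of $[0,\ell]$,
$$
|R[\eta]|\le R[\eta_0]+J\eta_0(\ell)R_b=R_0+(\Delta+J)\eta_0(\ell)R_b<R_0 .
$$
Since the semigroup of $\cA$ is positive,
$$
|\eta|=|(\lambda-\cA)^{-1}R[\eta]|\le(-\cA)^{-1}|R[\eta]|<(-\cA)^{-1}R_0=\eta_0 .
$$
This contradicts the normalization. The argument uses only $\kappa\ge0$, so it also proves the second statement.

For the third, put $D(\lambda):=1-\kappa\,[(\lambda-L_0)^{-1}R_b](\ell)$. This function is real and continuous on $[0,\infty)$ and tends to $1$ at infinity. By \eqref{key} with $\kappa=0$, we have $-L_0\eta_0=\varpi(\ell)\eta_0(\ell)R_b$. Hence $D(0)=-\Delta/\varpi(\ell)<0$. So $D$ has a positive zero $\lambda$, and $(\lambda-L_0)^{-1}R_b$ is an eigenfunction of $L$.
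\end{proof}

\subsection{Evaluation of $\Delta$}

We compare $(\eta_0,p_0)$ with the translation mode $(h_x,P_x)$ and the scaling mode $(h,2P)$ through the normalized Wronskians
$$
E:=\varpi h_x-P_x,\qquad S:=\varpi h-2P .
$$
They satisfy the same damped equation with different sources. With $\gamma:=h\varpi/(\mu u)$, the computation in Appendix \ref{app} gives
\begin{align}
E_x+\gamma E&=f_E:=\frac aq(mu^m-\varpi h_x)+\frac{\varpi ha_x}q-hb_{xx},\label{E}\\
S_x+\gamma S&=f_S:=(m+2)u^m-hb_x+(n+1)\varpi\Big(\frac{ah}q-h_x\Big).\label{S}
\end{align}
At $x=\ell$ we have $u^m=rHH_x-P_x$ and $S=H(\varpi-rH)$. Therefore
\begin{equation}\label{Delta}
(H_x-h_x)\Delta=E-(\varpi-rH)H_x=E-\frac{b_x}b\,S\qquad\text{at }x=\ell .
\end{equation}

\section{Nonlinear stability and instability}\label{sec:nonlin}

\begin{proof}[Proof of Theorem \ref{general}]
We mark the steady state by bars.

\emph{Step 1: a fixed interval.} Continue the steady state to $[0,\ell_1]$, with $\ell_1>\bar\ell$ so close that $0<\bar T<\bar h^2$ and $\bar\ell$ is the only zero of $\bar h-H$. Let $\|\cdot\|_j$ be the norm of $C^j[0,\ell_1]$, and put $\eta:=h-\bar h$. In this proof $o(1)$ refers to the limit $\|\eta\|_1\to0$. For small $\|\eta\|_1$, the function $h-H$ has a unique zero $\ell$, which is Lipschitz in $\eta$ for the norm $\|\cdot\|_0$, and
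\begin{equation}\label{shift}
\ell-\bar\ell=\frac{\eta(\bar\ell)}{(H_x-\bar h_x)(\bar\ell)}+o(1)\|\eta\|_0 .
\end{equation}

Determine $(u,P)$ on all of $[0,\ell_1]$ from the last two equations in \eqref{first}, with $u(0)=0$ and $P(\ell)=rH(\ell)^2/2$. Near $\bar u$, the map $u\mapsto u^m=x^m(u/x)^m$ is smooth from $\{u\in C^1:u(0)=0\}$ to $C^0$. The linearized problem is uniquely solvable. By the implicit function theorem, $(u,P)\in C^1\times C^1$ is a $C^1$ function of $(h,\ell)\in C^0\times\mathbb R$. On $[0,\ell]$ this is the only solution of the momentum balance, which is the Euler--Lagrange equation of a strictly convex functional. By \eqref{shift},
\begin{equation}\label{exp}
\|(u,P)-(\bar u,\bar P)-(v,p)\|_1=o(1)\|\eta\|_0 ,
\end{equation}
where $(v,p)$ is the solution of \eqref{ell}, continued to $\ell_1$.

\emph{Step 2: local solutions.} For given $(u,P)\in C_tC^1_x$, the first equation in \eqref{first} is semilinear and is solved by characteristics. No boundary data are needed, since $u(0)=0$ and $u(\ell_1)>0$. Alternate this with Step 1. For a short time, uniform on a small ball of data, the iterates are bounded in $C^1$ and contract in $C^0$. The limiting pair $(u,P)$ lies in $C_tC^1_x$, so the limit $h$ is $C^1$. Its restriction to $[0,\ell(t)]$ solves \eqref{sys}--\eqref{BC}. Data given on $[0,\ell(0)]$ are first extended by continuing $\eta$ linearly.

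The restriction is the unique solution. Indeed, $\dot\ell=h_t/(H_x-h_x)$ is small, so characteristics leave through the grounding line. Suppose that two solutions differ by at most $\epsilon'$ on their common domain. Then their grounding lines differ by $O(\epsilon')$. Continuing each $\eta$ by a constant and using Step 1, we see that their pairs $(u,P)$ differ there by $O(\epsilon')$ too. Integration along backward characteristics and Gronwall's inequality give uniqueness.

\emph{Step 3: two estimates.} By \eqref{exp} and $\|(u-\bar u)\eta_x\|_0\le C\|\eta\|_0\|\eta\|_1$,
\begin{equation}\label{duh}
\eta_t=L\eta+\cN,\qquad\|\cN\|_0=o(1)\|\eta\|_0 .
\end{equation}
Here $L$ acts on $C[0,\ell_1]$. It is still a compact perturbation of a damped transport operator. It has the same eigenvalues in $\{\Re\lambda\ge0\}$ as before, since beyond $\bar\ell$ the eigenvalue equation is a regular initial value problem for $(\eta,p,v)$. The same applies to $L_0$.

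Along characteristics,
$$
(\partial_t+u\partial_x)h_x+(2W+hW_h)h_x=a_x-hW_PP_x .
$$
Subtract the steady version of this equation. That version shows that $x\bar h_{xx}$ is bounded, while $|u-\bar u|\le Cx\|\eta\|_0$. Hence
$$
(\partial_t+u\partial_x)\eta_x+(2W+hW_h)\eta_x=O(\|\eta\|_0).
$$
The coefficient $2W+hW_h$ is close to $c+w>0$. For some $\nu_0>0$, and as long as $\|\eta\|_1$ is small, we obtain
\begin{equation}\label{damp}
\|\eta_x(t)\|_0\le e^{-\nu_0t}\|\eta_x(0)\|_0+C\int_0^te^{-\nu_0(t-s)}\|\eta(s)\|_0\,ds .
\end{equation}

\emph{Step 4: stability.} If $\Delta<-J$, then $e^{tL}$ decays exponentially by Proposition \ref{spec}. Duhamel's formula and \eqref{duh} give $\|\eta(t)\|_0\le Ce^{-\nu t}\|\eta(0)\|_0$ while $\|\eta\|_1$ is small. By \eqref{damp}, the $C^1$ norm decays too. So it stays small and the solution is global.

\emph{Step 5: instability.} Let $\Delta>0$ and $\varpi(\ell)>J$. Choose a strip $0<\nu_1\le\Re\lambda\le\nu_2$, with $\nu_1<\nu_2$, that is free of spectrum and has an eigenvalue to its right. Split $\eta=\eta_++\eta_-$ accordingly. Choose equivalent norms in which $e^{tL}$ expands the first component by at least $e^{\nu_2t}$ and the second by at most $e^{\nu_1t}$.

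Fix a small $\epsilon>0$. While $\|\eta\|_1\le\epsilon$, \eqref{duh} shows that the cone $\|\eta_+\|\ge\|\eta_-\|$ is invariant and that $\|\eta_+\|$ grows exponentially in it. By density, the interior of the cone contains a $C^1$ function. Every small nonzero multiple of this function therefore gives a solution that first reaches $\|\eta\|_1=\epsilon$ at a finite time $t_1$.

Finally, write $\eta_t=L_0\eta+\kappa\eta(\bar\ell)R_b+\cN$. The semigroup $e^{tL_0}$ decays exponentially. Using \eqref{shift}, and absorbing the $o(1)$ terms, we find
$$
\sup_{t\le t_1}\|\eta\|_0\le C\|\eta(0)\|_0+C\sup_{t\le t_1}|\ell-\bar\ell| .
$$
With \eqref{damp}, this gives $\epsilon\le C\|\eta(0)\|_1+C\sup_{t\le t_1}|\ell-\bar\ell|$. Hence the grounding line moves by at least $\epsilon/(2C)$ if the data are small enough.
\end{proof}

\section{Steady states}

\subsection{The driving stress}

Where $T>0$, the steady equations are
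\begin{equation}\label{ode}
qh_x=ah-h^2W(h,P),\qquad P_x=hb_x-(q/h)^m .
\end{equation}
Introduce $y:=T/h^2$, the length $d:=\mu u/h^2=yu/(nw)$, and the ratio $\theta:=-hh_x/u^m$ of driving stress to basal drag. Then
\begin{equation}\label{ids}
\begin{gathered}
w=\frac ah+\frac{\theta u^{m+1}}{h^2},\qquad \rho w=\frac{\theta u^{m+1}}{h^2},\qquad y=\frac{w^{1/n}}h,\\
T_x=(1-\theta)u^m-hb_x,\qquad (h^{m+2})_x=-(m+2)\theta q^m .
\end{gathered}
\end{equation}
By Appendix \ref{app},
\begin{equation}\label{theta}
d\,\theta_x+\Gamma\theta=1-e,\qquad \Gamma:=1-y+\frac{(m+2+\rho)y}n,\qquad e:=\frac{hb_x+\mu a_x/h}{u^m}.
\end{equation}
Put $\Gamma_0:=\max(1,M/(2n))\le5/2$. Assumption (H0) gives
\begin{equation}\label{G0}
1-1/\Gamma_0<mn .
\end{equation}

\begin{lem}\label{avg}
Suppose that a $C^1$ solution of \eqref{ode} on $[0,x]$ has $0<y\le1/2$ and $\rho\ge-1$. Then $1/2\le\Gamma\le\Gamma_0$, and $\theta(x)$ lies between the infimum and the supremum of $(1-e)/\Gamma$ on $(0,x]$.
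\end{lem}

\begin{proof}
The bounds on $\Gamma$ follow from $-1\le\rho<1$. Also $\Gamma/d\ge(m+1)w/u$. Integrate \eqref{theta} from $x_0$ to $x$. The initial term is $O(x_0^{m+1}\theta(x_0))=O(x_0)$. Letting $x_0\to0$ expresses $\theta(x)$ as a weighted average of $(1-e)/\Gamma$.
\end{proof}

Since $\rho(0)=0$, and $\rho>0$ wherever $\theta>0$, the hypothesis $\rho\ge-1$ propagates as long as $e$ stays below a constant less than $1$.

\begin{proof}[Proof of Corollary \ref{flat}]
(i) Since $b$ is even and concave, $b_x\le0$, and so $J=0$. The sources $f_E,f_S$ are positive for $x>0$. The functions $E,S$ are bounded, and $\gamma\ge C^{-1}/x$. Integrating \eqref{E} and \eqref{S} from the divide gives $E(\ell),S(\ell)>0$. Thus $\Delta>0$ by \eqref{Delta}, and Theorem \ref{general} applies.

(ii) At the divide $w=a/h>0$. At a first zero of $T$ we would have $h_x=ah/q>0$ and $T_x=u^m+hh_x>0$, which is impossible. So $T>0$. Next, $P_x=-u^m$ and $P(\ell)>0$ give $y<1/2$. Since $e=0$, Lemma \ref{avg} gives $\theta\ge1/\Gamma_0$. Now (H1)--(H3) follow from \eqref{ids} and \eqref{G0}, and (i) applies.
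\end{proof}

\subsection{A priori bounds}

From now on we assume \eqref{slow}. Fix $X_1>\max\cI$. For $\sigma x\le X_1$, evenness of $\hat a$ and $\hat b$ gives
$$
a\asymp\sigma,\quad q\asymp\sigma x,\quad|a_x|\le C\sigma^2q,\quad|b_x|\le C\sigma q,\quad|b_{xx}|\le C\sigma^2 .
$$
Given constants $h_*,C_*>0$, we call a $C^1$ solution of \eqref{ode} on $[0,x_1]$ a \emph{profile} if
$$
\sigma x_1\le X_1,\qquad0<y\le1/2,\qquad h_*\le h\le(C_*/\sigma)^{1/(m+2)} .
$$
All estimates below are uniform over profiles as $\sigma\to0$. Let $\Phi(X):=(m+2)\int_0^X\hat q^m$.

\begin{lem}\label{bounds}
For small $\sigma$, every profile has the following properties.

(i) $|e|+h|b_x|/u^m\le C\sigma h^{m+1}=o(1)$.

(ii) $1/3\le\theta\le3$, $0\le\rho<1$, $w\le C$, and $y\le C/h$.

(iii) The inequalities in (H1)--(H3) hold, and $(h-H)_x<0$ for $x>0$.

(iv) $\sigma h(x)^{m+2}=\sigma h(0)^{m+2}-\Phi(\sigma x)+o(1)$.
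\end{lem}

\begin{proof}
We have $h|b_x|/u^m=h^{m+1}|b_x|/q^m\le C\sigma h^{m+1}\le C\sigma^{1/(m+2)}$. As long as $\rho\ge-1$, we have $w\ge a/(2h)$. Then $\mu/h=w^{1/n-1}/n\le C(h/\sigma)^{1-1/n}$, and so
$$
\frac{\mu|a_x|}{hu^m}\le C\sigma^{1+1/n}h^{m+1-1/n}\le C\sigma h^{m+1}.
$$
Lemma \ref{avg} yields $1/\Gamma_0-o(1)\le\theta\le2+o(1)$. Thus $\rho\ge0$ throughout, and (i) and (ii) follow from \eqref{ids}.

Next, $|b_x|=o(1)|h_x|$ and $gw\ge h\rho w/2=u|h_x|/2$. By \eqref{G0}, $T_x\le(1-1/\Gamma_0+o(1))u^m\le mn\,u^m$. Together with (i), these give (iii).

Since $h$ decreases and $\Gamma=1+O(1/h)$, Lemma \ref{avg} also gives $\theta=1+O(1/h)+o(1)$. Moreover,
$$
\sigma\int_0^x\frac{q^m}h\le3\sigma\int_0^xh^m|h_x|\le C\sigma h(0)^{m+1}=o(1).
$$
Integrating the last identity in \eqref{ids} proves (iv).
\end{proof}

\begin{lem}\label{all}
There are $h_*,C_*$ such that, for small $\sigma$, every steady state with $\sigma\ell\in\cI$ is a profile.
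\end{lem}

\begin{proof}
We have $T(0)>0$. At a first zero of $T$, we would have $T_x=u^m+ah^2/q-hb_x$. Since $a/q\ge\sigma/C$ and $|b_x|\le C\sigma q$, the second term dominates the third if $h$ exceeds a fixed constant. Otherwise the first term dominates the third, for small $\sigma$. In both cases $T_x>0$, which is impossible. Thus $T>0$ and $P<h^2/2$.

Let $\tilde h$ be the maximum of $h$. We may suppose that $\tilde h>\max(1,H(\ell))$. At a maximum point, either $x=0$ or $h_x=0$, so $w=a/h$. Hence $P\ge\tilde h^2/4$ there. Wherever $P>0$,
$$
-(P^{1+m/2})_x=(1+m/2)P^{m/2}(u^m-hb_x)\le C(1+\sigma\tilde h^{m+1}).
$$
Integrating the derivative of $\max(P,0)^{1+m/2}$ up to $\ell$ gives $\tilde h^{m+2}\le C(\sigma^{-1}+\tilde h^{m+1})$. Therefore $\tilde h^{m+2}\le C/\sigma$.

It follows that $h|b_x|/u^m=o(1)$, so $P$ decreases to $P(\ell)=rH(\ell)^2/2>0$. Hence $y<1/2$ and $h^2\ge rH(\ell)^2$.
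\end{proof}

\subsection{The flux law}

Write \eqref{ode} as an autonomous system for $(x,h,P)$ in the variable $\log x$. Replacing $x^{1+m}$ by $x|x|^m$ makes the vector field $C^1$ across $x=0$. Each point $(0,h(0),P(0))$ with $a=hW$ and $g>0$ is an equilibrium, with eigenvalues $1$, $0$ and $-c/w$. By the strong unstable manifold theorem \cite{HPS}, there is a unique local solution of \eqref{ode} through this point that is $C^1$ up to $x=0$, and it depends continuously on $h(0)$.

\begin{lem}\label{shoot}
Take $h_*$ small and $C_*$ large. For $X_0\in\cI$ and small $\sigma$, the solution with $\sigma h(0)^{m+2}=\Phi(X_0)$ is a profile up to a first point $x_1$ at which $y=\delta/2$. Moreover, $\sigma x_1=X_0+o(1)$.
\end{lem}

\begin{proof}
Initially $y=o(1)$. While the solution is a profile, $h$ decreases and $w\ge a/h$. So it continues until $y=\delta/2$, or $h=h_*$, or $\sigma x=X_1$. The third case is excluded by Lemma \ref{bounds}(iv). In the other two, $h\le C$ by (ii), and then $\sigma x=X_0+o(1)$ by (iv). Finally, $y^n\ge q^{m+1}h^{-M}/3$ by \eqref{ids}. This bounds $h$ below independently of $h_*$, and excludes the second case.
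\end{proof}

\begin{lem}\label{flux}
The solution $Y$ in \eqref{Y} exists, is unique, has $Y_\tau>0$, and attains the value $\delta/2$. Let $x_1$ be a point of a profile with $y(x_1)=\delta/2$ and with $\sigma x_1$ bounded away from zero. Then, for small $\sigma$,
$$
q^{m+1}h^{-M}=\Lambda_\delta+o(1),\qquad y_x>0\qquad\text{at }x_1 .
$$
The number $\Lambda_\delta(2/\delta)^n$ lies between $1$ and $1+\delta(m+3-n)/(2n)$.
\end{lem}

\begin{proof}
By Lemma \ref{bounds}(ii), $h(x_1)\asymp1$. Hence \eqref{ids} gives
\begin{equation}\label{growth}
h(x)^{m+2}\asymp1+x_1-x\qquad\text{on }[x_1/2,x_1].
\end{equation}
Define $\tau$ by $e^{M\tau}=q^{m+1}h^{-M}$. At bounded distance from $x_1$,
$$
\tau_x=\frac{\theta u^m}{h^2}+O(\sigma),\quad y_x=\frac{u^m}{h^2}(1-\theta+2y\theta)+O(\sigma),\quad y^n=\theta e^{M\tau}+O(\sigma).
$$
Take any sequence of such profiles with $\sigma\to0$; Lemma \ref{shoot} shows that there are some. Along a subsequence, $\tau(x_1)\to\tau_*$, and $y$ converges locally in $C^1$, as a function of $\tau$, to a solution of \eqref{Y} on $(-\infty,\tau_*]$. This solution satisfies $Y(\tau_*)=\delta/2$ and $1/3\le Y^ne^{-M\tau}\le3$.

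The difference of two solutions in the stated class solves a linear equation with coefficient $2-ne^{M\tau}\tilde Y^{-n-1}$, where $\tilde Y$ lies between them. This coefficient is negative near $-\infty$, where the difference tends to zero. So the solutions coincide.

At a zero of $Y_\tau$ we have $Y_{\tau\tau}=Me^{M\tau}Y^{-n}>0$. If $Y_\tau\le0$ at some point, then $Y_\tau<0$ at all earlier points, contradicting $Y>0=Y(-\infty)$. Thus $Y_\tau>0$. In particular $\tau_*$ is independent of the subsequence, which proves the assertions at $x_1$.

Finally, $\theta:=Y^ne^{-M\tau}$ is bounded and solves $(Y/n)\theta_\tau+(1+Y(m+3-n)/n)\theta=1$. The averaging argument of Lemma \ref{avg} gives the last statement.
\end{proof}

\section{The narrow grounding zone limit}

\subsection{Asymptotics of $\Delta$ and $J$}

\begin{prop}\label{asym}
Uniformly over steady states with $\sigma\ell\in\cI$, we have $\varpi(\ell)\asymp1$, $J=O(\sigma^2)$, and
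\begin{equation}\label{limit}
\Delta=\sigma K_\sigma\Big[(m+1)\frac{\hat a}{\hat q}-M\frac{\hat b'}{\hat b}\Big](\sigma\ell)+o(\sigma),\qquad K_\sigma\asymp1,\quad K_\sigma>0 .
\end{equation}
\end{prop}

\begin{proof}
By Lemmas \ref{all} and \ref{bounds}, (H1)--(H3) hold. Also \eqref{growth} holds with $x_1=\ell$. On $[\ell-1,\ell]$, the quantities $h,u,w,\mu,\beta$ and $H_x-h_x$ are all of order one.

\emph{Step 1: bounds on $\varpi$.} By Appendix \ref{app}, $\Pi:=\varpi/h$ satisfies
\begin{equation}\label{Pi}
d\,\Pi_x=\Pi(\Gamma_1-\Pi)+\frac{\rho y}{n\theta}\Big(m+\frac{hb_x}{u^m}\Big),\qquad\Gamma_1:=1-y+\frac{(1+2\rho)y}n .
\end{equation}
Here $1/2\le\Gamma_1\le2$, the last term lies in $[0,3]$, and $\Pi(0)=\Gamma_1(0)$. Hence $1/2\le\Pi\le3$.

\emph{Step 2: the Wronskians.} Since $y\le C/h$ and $w/u\ge|h_x|/h$, we have $\gamma=n\Pi w/(yu)\ge|h_x|/C$. Consequently
\begin{equation}\label{weight}
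\exp\Big(-\int_x^{x'}\gamma\Big)\le e^{-(h(x)-h(x'))/C}\qquad(x\le x').
\end{equation}
On $[\ell/2,\ell]$, using $-\varpi h_x=\Pi\theta u^m$, we have
$$
f_E=\frac aq(m+\Pi\theta)u^m+O(\sigma^2h^2),\qquad f_S=\big(m+2+(n+1)\Pi\theta\big)u^m+O(\sigma h^2).
$$
Integrate \eqref{E} and \eqref{S} from $\ell/2$. The initial values are $O(\sigma^{-1})$. By \eqref{growth} and \eqref{weight}, their contribution at bounded distance from $\ell$ is smaller than any power of $\sigma$. The same two estimates show that the integrands are dominated by a fixed integrable function of $\ell-x$, after division by $\sigma$ in the case of $E$.

Thus $E=O(\sigma)$ at bounded distance from $\ell$. There we also obtain
$$
\Pi\theta=1-\frac{hb_x+E}{u^m}\to1 .
$$
Dominated convergence now gives
$$
E(\ell)=\sigma(m+1)\frac{\hat a}{\hat q}(\sigma\ell)\,I_\sigma+o(\sigma),\qquad S(\ell)=MI_\sigma+o(1),
$$
where $I_\sigma:=\int_{\ell/2}^\ell\exp(-\int_x^\ell\gamma)\,u^m\,dx\asymp1$. Substitution in \eqref{Delta} proves \eqref{limit}.

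\emph{Step 3: the negative part of the kernel.} Put $f:=\mu u^m/h^2=w^{1/n-1}u^m/(nh)$. We claim that
$$
|f_x|+f^2/\mu\le C\beta\qquad\text{on }(0,\ell].
$$
Indeed, $w=(T/h)^n$, $|T_x|\le Cu^m$ and $|h_x|/h\le w/u$ give $|f_x|\le Cf(u^m/T+w/u)$. By \eqref{ids},
$$
\frac{fw}u=\frac yn\,u^{m-1},\qquad\frac{fu^m}T=\frac\rho{n\theta}\,u^{m-1},\qquad\frac{f^2}\mu=\frac{y\rho}{n\theta}\,u^{m-1},
$$
which proves the claim.

Fix a small $\varepsilon>0$ independent of $\sigma$. Wherever $\chi\le\varepsilon f$, \eqref{ric} gives $\chi_x\le-\beta/2$ and $(\chi-\varepsilon f)_x\le-\beta/2$. Moving backward from $\ell$, the function $\chi$ therefore grows at least linearly, reaches $\varepsilon f$ within unit distance, and stays above it. Since $kf\ge u^m/(2h)$, we conclude that
$$
k\chi\ge C^{-1}\min(1,\ell-x)\,\frac{u^m}h,\qquad\text{whereas}\qquad|b_x|\le C\sigma h^{m+1}\,\frac{u^m}h .
$$
Recall that $\sigma h^{m+1}$ is $o(1)$ everywhere and $O(\sigma)$ on $[\ell-1,\ell]$. By \eqref{AB}, $A_-$ is supported in $[\ell-C\sigma,\ell]$ and is $O(\sigma)$ there. The logarithmic derivatives of $\phi$ and $\eta_0$ are bounded on $[\ell-1,\ell]$, by Lemma \ref{kernel}, \eqref{eta0} and Step 1. Hence $J=O(\sigma^2)$.
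\end{proof}

\subsection{Stability and uniqueness}

\begin{proof}[Proof of Theorem \ref{main}]
(a) The flux relation follows from Lemmas \ref{all} and \ref{flux}. If $b_x(\ell)\le0$, then \eqref{limit} gives $\Delta>0$, while $\varpi(\ell)>J$. Theorem \ref{general} gives instability.

(b) Let $\cI_0\subset\cI$ be a closed interval around $X_*$ containing no other zero of $\hat q-Q$. Let $U$ be a smaller concentric open interval. For $X_0\in\cI_0$, take the solution of Lemma \ref{shoot} and set $\Xi(X_0):=(h-H)(x_1)$. Since $y_x(x_1)>0$, the function $\Xi$ is continuous. By Lemma \ref{flux}, it converges uniformly to
$$
\big(\hat q(X_0)^{m+1}/\Lambda_\delta\big)^{1/M}-\hat b(X_0)/r ,
$$
which has the sign of $\hat q-Q$. Hence $\Xi$ has a zero, and all its zeros tend to $X_*$. By Lemma \ref{bounds}(iii), each zero gives a steady state, with $\ell=x_1$.

At $X_*$ we have $\hat q=Q$ and $(m+1)Q'/Q=M\hat b'/\hat b$. So the bracket in \eqref{limit} tends to
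$$
(m+1)\,\frac{\hat a(X_*)-Q'(X_*)}{\hat q(X_*)}\ne0 .
$$
Thus $|\Delta|\asymp\sigma\gg J$, and $\Delta$ has the sign of $\hat a(X_*)-Q'(X_*)$. Theorem \ref{general} gives the stated dichotomy.

It remains to prove uniqueness. By Lemmas \ref{all} and \ref{bounds}(iv), a steady state with $\sigma\ell\in U$ belongs to the above family, with $X_0=\sigma\ell+o(1)$. Each of its points with $y=\delta/2$ has $h\le C$, hence $\sigma x=X_0+o(1)$, hence $y_x>0$. So $\ell$ is the first such point, and $X_0$ is a zero of $\Xi$.

Parametrize the family by $P(0)$, which is an increasing function of $X_0$. Difference quotients of $(h,P)$ solve \eqref{eta0} with coefficients converging uniformly. By Lemma \ref{pos}, they converge to $(\eta_0,p_0)$. The point $x_1$ is determined by $P=rh^2/2$, and $rhh_x-P_x=h^2y_x$ there. At a zero of $\Xi$ we therefore find, using \eqref{Delta},
$$
\frac{dx_1}{dP(0)}=\frac{(\varpi-rh)\eta_0}{h^2y_x},\qquad
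\frac{d\Xi}{dP(0)}=\eta_0+(h_x-H_x)\frac{dx_1}{dP(0)}=\frac{\eta_0\,(H_x-h_x)}{h^2y_x}\,\Delta .
$$
This derivative has the same strict sign at all zeros. Hence there is only one zero.
\end{proof}

\appendix
\section{Computation of the differential identities}\label{app}

We verify here \eqref{theta}, \eqref{Pi}, \eqref{E} and \eqref{S}. Note that $\mu w/h^2=y/n$ and $g/h=1-y$.

Differentiating $uh_x=a-hW$ gives
$$
uh_{xx}+(c+w)h_x=a_x+\frac h\mu(hb_x-u^m).
$$
From $h_x=-\theta u^m/h$ we obtain $uh_{xx}=-(u^m/h)\big(u\theta_x+(m+\rho)w\theta\big)$. Substituting and multiplying by $-\mu/(hu^m)$ yields \eqref{theta}.

Next write \eqref{ode} as $h_x=G(x,h,P)$ and $P_x=F(x,h)$. The partial derivatives in $h$ and $P$ are
$$
G_h=-\frac{c+\rho w}u,\qquad G_P=\frac h{\mu u},\qquad F_h=\frac{mu^m}h+b_x .
$$
So \eqref{eta0} is the linearization of \eqref{ode}, $\gamma=G_P\varpi$, and
$$
\varpi_x=F_h-G_h\varpi-G_P\varpi^2 .
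$$
Setting $\varpi=h\Pi$ and multiplying by $d/h$ gives \eqref{Pi}.

Differentiating $E=\varpi G-F$ and $S=\varpi h-2P$ along the solution gives
$$
E_x+\gamma E=\varpi\,\partial_xG-\partial_xF,\qquad
S_x+\gamma S=\varpi\,(G-hG_h-2PG_P)+hF_h-2F .
$$
Here the partial derivatives in $x$, at fixed $(h,P)$, are
$$
\partial_xG=\frac{a_xh-ah_x}q,\qquad\partial_xF=hb_{xx}-\frac{ma}q\,u^m ,
$$
which proves \eqref{E}. Since $W(sh,s^2P)=s^nW(h,P)$, we have
$$
hG_h+2PG_P=(n+2)h_x-(n+1)\frac{ah}q .
$$
Together with $hF_h-2F=(m+2)u^m-hb_x$, this proves \eqref{S}.

\end{document}
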